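\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\def\R{\mathbb{R}}
\def\X{\mathcal{X}}
\def\Pc{\mathcal{P}}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\D{\mathcal{D}}
\def\l{\mathcal{L}}
\def\lf{\mathcal{LF}}
\def\taw{\tau_{\mathrm{AW}}}
\def\bt{\boldsymbol{\theta}}
\def\mover{\overline{m}}
\def\munder{\underline{m}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\epi}{\operatorname{epi}}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\begin{document}
\title{Estimating large deviation rate functions in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The rate function in Cram\'er's theorem can be estimated from data through the empirical moment generating function. Duffy and Williamson showed that, for real-valued i.i.d.\ observations, these estimates themselves satisfy a Large Deviation Principle (LDP) in the Attouch-Wets topology. We ask how far this extends.

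We prove the LDP for every distribution on $\R^d$, for every $d$. Its rate function is a relative entropy, subject to an explicit constraint on the effective domain of the estimate. In contrast to dimension one, it need not be convex. No consistent estimator has a better rate. The LDP also holds for a class of unbounded dependent sequences that includes uniformly positive Markov chains and the Gaussian autoregression. Two further extensions are false: the LDP fails for a stationary $1$-dependent sequence of real random variables, and for i.i.d.\ Gaussian vectors in Hilbert space.
\end{abstract}

\section{Introduction}

Overflow probabilities in queues, ruin probabilities in insurance and free energies in statistical mechanics are all computed from the rate function of a Large Deviation Principle (LDP) \cite{DZ}. When no model is at hand, that function has to be estimated, and one wants to know how likely the estimate is to be wrong. The data are often vectors, as in a network of queues, and they are often dependent.

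To fix ideas, let $\{X_i\}$ be i.i.d.\ random vectors in $\R^d$ with law $\mu$. The rate function in Cram\'er's theorem is the Legendre-Fenchel transform of the Cumulant Generating Function (CGF) of $X_1$, which is the logarithm of its Moment Generating Function (MGF). Replacing $\mu$ by the empirical measure $L_n=n^{-1}\sum_{i\le n}\delta_{X_i}$ gives three random convex functions,
\begin{align}\label{eq:est}
M_n(\theta)=\frac1n\sum_{i=1}^n e^{\ip{\theta}{X_i}},\qquad
\Lambda_n=\log M_n,\qquad
I_n(x)=\sup_{\theta\in\R^d}\bigl(\ip{\theta}{x}-\Lambda_n(\theta)\bigr).
\end{align}
Estimators of this kind were proposed for teletraffic by Duffield et al.\ \cite{Duffield95}, and they arise in physics from Jarzynski's identity \cite{Jarzynski97,Rohwer15}. Their consistency as functions belongs to the theory of epigraphical laws of large numbers \cite{KingWets91}. See \cite{KCH} for a recent treatment with compactly supported $\mu$ on $\R^d$.

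Their large deviations were first studied by Duffy and Metcalfe \cite{Duffy05}, who proved the LDP for bounded real random variables under a mixing condition. Duffy and Meyn \cite{Duffy11} pointed to unboundedness and dependence as the obstacles to a general result. Duffy and Williamson \cite{DW} then proved the LDP for i.i.d.\ real random variables with an arbitrary law. They discovered that the rate function can be finite at a function that agrees with an MGF on an interval and is infinite elsewhere. To our knowledge, neither vectors with general tails nor unbounded dependent data have been treated. One can contract from a strengthened Sanov theorem \cite{Schied98} if $E\exp(e^{b|X_1|})<\infty$ for every $b$, but that excludes even the Gaussian law.

The proof in \cite{DW} uses super-additivity on a local base of convex sets of functions. No such base exists once $d\ge2$. If a function is finite only on a segment through the origin, then a slight rotation of it is nearby, yet the average of the two is finite only at the origin. Nor is the answer a transcription of the one in \cite{DW}. Already for $d=3$ the rate function can be non-convex, and it can vanish at functions whose domain is not that of any MGF of finite relative entropy.

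Here we prove the LDP for every law on $\R^d$ and identify its rate function. The main tool is an inequality for random half-spaces, which replaces a point of their intersection by a non-random point at a polynomial cost in probability. The method also covers dependent data whose entries can be altered at a controlled cost. Counterexamples show that this hypothesis cannot be replaced by mixing, and that $\R^d$ cannot be replaced by Hilbert space.

\section{The topological setting}

As in \cite{DW}, we say that $\{Y_n\}$ satisfies the LDP with rate function $I$ if $I$ has compact level sets and, for all open $G$ and closed $F$,
\begin{align*}
\liminf_{n\to\infty}\frac1n\log P(Y_n\in G)\ge-\inf_G I,\qquad
\limsup_{n\to\infty}\frac1n\log P(Y_n\in F)\le-\inf_F I.
\end{align*}
Let $\Pc$ be the space of probability measures on $\R^d$ with the weak topology. We metrize it by the Prokhorov distance $d_P$, which is at most the total variation distance. Write $H(\nu|\mu)$ for relative entropy and $f_\nu(\theta)=\int e^{\ip{\theta}{x}}d\nu$ for the MGF of $\nu$.

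Proper lower semicontinuous functions are given the Attouch-Wets topology $\taw$. This is the metrizable topology in which $f_k\to f$ when the distance functions of the epigraphs converge uniformly on bounded sets \cite{Beer93}. On $\R^d$ it is the topology of epi-convergence \cite[Theorem 7.58]{RW}. We use the following standard facts \cite[7.2, 7.29, 7.6, 7.17, 11.34]{RW}.
\begin{enumerate}[(T1)]
\item $f_k\to f$ if and only if, for each $\theta$, we have $\liminf f_k(\theta_k)\ge f(\theta)$ for every sequence $\theta_k\to\theta$, and $f_k(\theta_k)\to f(\theta)$ for some such sequence.
\item The sets $\{g:\inf_O g<b\}$ and $\{g:\inf_K g>b\}$ are open whenever $O$ is open and $K$ is compact.
\item The following space is compact:
\[
\X=\{f:\R^d\to[0,\infty] : f\text{ is convex and lower semicontinuous},\ f(0)\le1\}.
\]
\item The Legendre-Fenchel transform $\lf$ is a homeomorphism of the space of proper lower semicontinuous convex functions.
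\end{enumerate}

For $f\in\X$, let $\D_f=\{\theta:f(\theta)<\infty\}$. Let $C_f$ be the closure of $\D_f$ and $V_f$ its linear span. For a closed convex set $C\ni0$, let $f_{\nu,C}$ equal $f_\nu$ on $C$ and $+\infty$ elsewhere. We say that $\nu$ \emph{represents} $f$ if $f=f_\nu$ on $\D_f$. In the language of \cite{DW}, $f$ then equals or mimics $f_\nu$. A closed convex function is the limit of its values along a segment issuing from its domain \cite[Corollary 7.5.1]{Rock70}, so $\nu$ represents $f$ exactly when $f=f_{\nu,C_f}$. With $\l(f)=\log f$, the estimators \eqref{eq:est} take their values in
\begin{align*}
\X_M=\{f\in\X:\text{some }\nu\in\Pc\text{ represents }f\},\qquad
\X_\Lambda=\l(\X_M),\qquad \X_I=\lf(\X_\Lambda).
\end{align*}
By (T1) and (T4), $\l$ and $\lf$ are homeomorphisms between these spaces.

Let $\nu^V$ be the image of $\nu$ under orthogonal projection onto a subspace $V$. The set $\D_f$ has interior points relative to $V_f$, and an MGF that is finite on an open set determines its measure. So for each $f\in\X_M$ there is a unique probability measure $\nu_f$ on $V_f$ such that $\nu$ represents $f$ if and only if $\nu^{V_f}=\nu_f$.

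\section{Statement of Main Results}

A vanishing fraction of large observations leaves the weak limit of $L_n$ unchanged, but can make $M_n$ blow up outside a convex set. The next definition identifies the sets that can be produced in this way at finite cost. Proofs are collected in Section \ref{sec:proofs}.

\begin{definition}\label{def:adm}
For $\eta\in\R^d$ and a list $\bt=(\theta_1,\dots,\theta_k)$ of $k\ge0$ points of $\R^d$, let
\begin{align*}
\Psi(\eta;\bt)=\log\int\exp\Bigl(e^{\ip{\eta}{x}}-\sum_{j=1}^k e^{\ip{\theta_j}{x}}\Bigr)\,d\mu(x).
\end{align*}
A closed convex set $C\ni0$ is \emph{admissible} for $\mu$ if, for every list $\bt$ of points of $C$, every compact $K$ disjoint from $C$ and every $\delta>0$,
\begin{align*}
\sup_{\bt':\ |\theta_j'-\theta_j|\le\delta\ \text{for all }j}\ \ \inf_{\eta\in K}\Psi(\eta;\bt')=\infty.
\end{align*}
The family of admissible sets is denoted by $\A_\mu$.
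\end{definition}

For sets with interior, admissibility reduces to one number per direction.

\begin{definition}
For a unit vector $u$, let $\Gamma(u,\epsilon)=\{x\ne0:|x/|x|-u|<\epsilon\}$ and
\begin{align*}
\beta(u)=\sup\Bigl\{b\ge0:\int_{\Gamma(u,\epsilon)}\exp(e^{b|x|})\,d\mu<\infty\text{ for some }\epsilon>0\Bigr\}\in[0,\infty].
\end{align*}
A half-space $\{\theta:\ip{\theta}{u}\le a\}$ is \emph{permitted} if $a\ge\beta(u)$.
\end{definition}

\begin{theorem}[LDP in every dimension]\label{thm:iid}
Let $d\ge1$ and let $\{X_i\}$ be i.i.d.\ with any law $\mu$ on $\R^d$.
\begin{enumerate}
\item The sequence $\{M_n\}$ satisfies the LDP in $(\X_M,\taw)$ with rate function
\begin{align*}
I_M(f)=\begin{cases}H(\nu_f\,|\,\mu^{V_f})&\text{if }C_f\in\A_\mu,\\ +\infty&\text{otherwise.}\end{cases}
\end{align*}
\begin{enumerate}[(a)]
\item If $f_\nu$ is finite on a non-empty open set, then $I_M(f_\nu)=H(\nu|\mu)$.
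\item If $C_f$ has non-empty interior, or if $d=1$, then $C_f\in\A_\mu$ if and only if $C_f$ is an intersection of permitted half-spaces. The empty intersection is $\R^d$.
\end{enumerate}
\item The sequence $\{\Lambda_n\}$ satisfies the LDP in $(\X_\Lambda,\taw)$ with rate function $I_M\circ\l^{-1}$.
\item The sequence $\{I_n\}$ satisfies the LDP in $(\X_I,\taw)$ with rate function $I_M\circ\l^{-1}\circ\lf^{-1}$.
\end{enumerate}
\end{theorem}

For $d=1$, the admissible sets are the closed intervals containing the interval with endpoints $-\beta(-1)$ and $\beta(1)$. This recovers the rate function of \cite[Theorem 3.1 and Corollary 5.1]{DW}.

Theorem \ref{thm:iid} is a special case of a result for dependent data. For $S\subset\{1,\dots,n\}$, write $X_S=(X_i)_{i\in S}$, and let $S^c$ be the complement of $S$ in $\{1,\dots,n\}$.

\begin{definition}
A sequence $\{X_i\}$ in $\R^d$ satisfies \emph{condition (D)} if there are measures $\mu,\bar\mu\in\Pc$ with $\A_\mu=\A_{\bar\mu}$, a constant $c\ge1$, and a continuous $\phi\ge0$ with $\int e^{\lambda\phi}d\bar\mu<\infty$ for some $\lambda>0$, such that the following hold for every $n$.
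\begin{enumerate}[(D1)]
\item The law of $(X_1,\dots,X_n)$ is at most $c^n\bar\mu^{\otimes n}$.
\item For every $S\subset\{1,\dots,n\}$ and every Borel set $B$, almost surely,
\begin{align*}
P(X_S\in B\mid X_{S^c})\ge c^{-|S|}e^{-\Phi_S}\mu^{\otimes S}(B),\quad\text{where }
\Phi_S=\max_{T\subset S^c,\ |T|\le|S|}\ \sum_{i\in T}\phi(X_i).
\end{align*}
\end{enumerate}
\end{definition}

An i.i.d.\ sequence satisfies (D) with $\bar\mu=\mu$, $c=1$ and $\phi=0$. In general, (D2) is a tempered form of the finite energy condition of percolation theory \cite{NS81}. Stationarity is not required. Examples are given in Section \ref{sec:examples}.

\begin{theorem}[LDP for dependent data]\label{thm:dep}
Suppose that $\{X_i\}$ satisfies (D) and that $\{L_n\}$ satisfies the LDP in $\Pc$ with rate function $I_L$. Then $\{(L_n,M_n)\}$ satisfies the LDP in $\Pc\times\X$ with rate function
\begin{align*}
I_{L,M}(\nu,f)=\begin{cases}I_L(\nu)&\text{if $\nu$ represents $f$ and }C_f\in\A_\mu,\\ +\infty&\text{otherwise.}\end{cases}
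\end{align*}
Consequently $\{M_n\}$ satisfies the LDP in $\X_M$ with rate function $I_M(f)=\inf_\nu I_{L,M}(\nu,f)$, and parts 2 and 3 of Theorem \ref{thm:iid} hold with this $I_M$.
\end{theorem}

When $d=1$, the LDP for the Jarzynski estimators $\Lambda_n(\theta)/\theta$ follows as well, by contraction and \cite[Lemma 4.2]{DW}.

In the i.i.d.\ case the rate $I_M$ cannot be improved by changing the estimator. Call $\X$-valued estimators $\widehat M_n=\widehat M_n(X_1,\dots,X_n)$ \emph{consistent} if $\widehat M_n\to f_\rho$ in probability whenever the data are i.i.d.\ with a compactly supported law $\rho$. Let $C_0$ be the closure of $\{\eta:\int\exp(e^{\ip{\eta}{x}})d\mu<\infty\}$.

\begin{corollary}[Optimality]\label{cor:opt}
Let $\{X_i\}$ be i.i.d.\ with law $\mu$.
\begin{enumerate}
\item For all consistent estimators and all open $U\subset\X$,
\[
\liminf_{n\to\infty}\frac1n\log P(\widehat M_n\in U)\ge-\inf_{U\cap\X_M}I_M.
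\]
\item If $\D_{f_\mu}\subset C_0$, then $P(M_n\notin U)$ decays exponentially for every neighbourhood $U$ of $f_\mu$. Otherwise there is a neighbourhood $U$ of $f_\mu$ such that $n^{-1}\log P(\widehat M_n\notin U)\to0$ for all consistent estimators.
\end{enumerate}
\end{corollary}

It is natural to hope that mixing alone suffices in Theorem \ref{thm:dep}, as it does for bounded data \cite{Duffy05}, and that the dimension plays no part in Theorem \ref{thm:iid}. Neither is true.

\begin{theorem}[Failure of the LDP]\label{thm:fail}\leavevmode
\begin{enumerate}
\item There is a stationary $1$-dependent sequence of real sub-Gaussian random variables for which none of $\{M_n\}$, $\{\Lambda_n\}$ and $\{I_n\}$ satisfies the LDP.
\item Let $\{X_i\}$ be i.i.d.\ centred Gaussian vectors in $\ell^2$ with injective covariance operator. Then $\{M_n\}$ does not satisfy the LDP in the space of proper lower semicontinuous convex functions on $\ell^2$ equipped with $\taw$.
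\end{enumerate}
\end{theorem}

The sequence in part 1 satisfies the mixing conditions of Bryc and Dembo \cite{Bryc96}, so its empirical measures do satisfy the LDP. We do not claim that (D) is necessary, and we leave open whether an LDP holds in infinite dimensions for a weaker topology.

\section{MGF Estimation}\label{sec:mgf}

For open $W\subset\Pc\times\X$, let $\munder(W)$ and $\mover(W)$ be the lower and upper limits of $n^{-1}\log P((L_n,M_n)\in W)$. We show that the infimum of each, over open sets containing $(\nu,f)$, is $-I_{L,M}(\nu,f)$. Keeping $L_n$ in the picture separates the bulk of the sample, which determines $\nu$, from the outliers, which determine $C_f$.

\subsection{Possible limits}

The following is a $d$-dimensional counterpart of \cite[Proposition 4.1]{DW}.

\begin{proposition}[Limits of MGFs]\label{prop:limits}
If $\nu_k\to\nu$ in $\Pc$ and $f_{\nu_k}\to f$ in $\X$, then $\nu$ represents $f$.
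\end{proposition}

\subsection{Excluding inadmissible domains}

If $M_n$ is close to $f$, then it is bounded at some point near each $\theta\in\D_f$. When $\D_f$ has no interior, that point depends on the sample. The set of such points may be arbitrarily thin, so no fixed net is sure to contain one. The next lemma removes the dependence. Put
\[
\kappa=(d+1)^{d+1},\qquad N_n=((d+1)n+2d)^d.
\]

\begin{lemma}[A non-random feasible point]\label{lem:decouple}
Let $Y=(Y_1,\dots,Y_n)$ consist of independent random vectors in $\R^d$, let $t_1,\dots,t_n\in\R$, and let $Q\subset\R^d$ be a closed cube. Define
\[
F(y)=\{\theta\in Q:\ip{\theta}{y_i}\le t_i\text{ for all }i\le n\}.
\]
If $A$ is a Borel set with $F(y)\neq\emptyset$ for all $y\in A$, then there is a non-random $\theta\in Q$ such that
\[
P(Y\in A,\ \theta\in F(Y))\ge\bigl(P(Y\in A)/N_n^2\bigr)^{\kappa}.
\]
\end{lemma}

The proof combines two known ideas. One is to describe a solution by a few sample points, as in sample compression \cite{LW86}. The other is the convexity argument that finds complete multipartite subgraphs in dense hypergraphs \cite{Erdos64}. The polynomial loss is analogous to that in the density theorems for semi-algebraic hypergraphs \cite{FGLNP,FPS}. Raising probabilities to a fixed power does no harm here, because the estimate we need is super-exponential.

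\begin{proposition}[Inadmissible domains have infinite rate]\label{prop:upper}
Assume (D1). If $f\in\X$ and $C_f\notin\A_{\bar\mu}$, then
\[
\inf_{U\ni f}\ \limsup_{n\to\infty}\frac1n\log P(M_n\in U)=-\infty,
\]
where $U$ ranges over open subsets of $\X$.
\end{proposition}

\subsection{Producing admissible domains}

For the lower bound, we overwrite a small fraction of the sample with points drawn from a measure $\pi$. Its MGF is huge outside $C_f$, while its entropy stays bounded.

\begin{lemma}[A law for the outliers]\label{lem:plant}
Let $C\in\A_\mu$ and let $\bt=(\theta_1,\dots,\theta_k)$ be a list of points of $C$. There is a finite $H_0=H_0(\mu,\bt)$ with the following property. For every compact $K$ disjoint from $C$, every $\delta\in(0,1]$ and every $R<\infty$, there are points $\theta_j'$ with $|\theta_j'-\theta_j|\le\delta$ and a compactly supported $\pi\in\Pc$ such that
\[
H(\pi|\mu)+\sum_{j=1}^k f_\pi(\theta_j')\le H_0\quad\text{and}\quad f_\pi\ge R\text{ on }K.
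\]
\end{lemma}

Thanks to Proposition \ref{prop:limits}, crude bounds are enough to force convergence. Suppose that $\nu$ represents $f$, and fix a sequence $\theta_1,\theta_2,\dots$ that is dense in $\D_f$. Let
\[
K_m=\{\eta:|\eta|\le m,\ \operatorname{dist}(\eta,C_f)\ge1/m\},
\]
and let $\B_m$ be the set of $\rho\in\Pc$ such that
\begin{align}\label{eq:Bm}
d_P(\rho,\nu)\le\frac3m,\qquad
\inf_{|\theta-\theta_j|\le1/m}f_\rho(\theta)\le2f(\theta_j)+3\ \text{ for }j\le m,\qquad
f_\rho\ge m\text{ on }K_m.
\end{align}

\begin{lemma}[A criterion for closeness]\label{lem:Bm}
Let $W$ be a neighbourhood of $(\nu,f)$. For all large $m$, every $\rho\in\B_m$ satisfies $(\rho,f_\rho)\in W$.
\end{lemma}

\begin{proposition}[Lower bound]\label{prop:lower}
Under the hypotheses of Theorem \ref{thm:dep}, suppose that $\nu$ represents $f$ and $C_f\in\A_\mu$. Then $\munder(W)\ge-I_L(\nu)$ for every open $W\ni(\nu,f)$.
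\end{proposition}

\section{Characterizing the Rate Function}\label{sec:char}

In this section the data are i.i.d.\ with law $\mu$.

\subsection{Admissible sets}

\begin{proposition}[Structure of $\A_\mu$]\label{prop:adm}\leavevmode
\begin{enumerate}[(a)]
\item If $H(\nu|\mu)<\infty$, then $C_{f_\nu}\in\A_\mu$.
\item The family $\A_\mu$ is closed under Painlev\'e-Kuratowski limits.
\item Every intersection of permitted half-spaces is admissible. Conversely, an admissible set is such an intersection if it has non-empty interior or if $d=1$.
\item The set $C_0$ is the smallest admissible set.
\end{enumerate}
\end{proposition}

The next lemma says that every function of finite rate is nearly the MGF of a bounded random vector of nearly the same cost. It is the source of Corollary \ref{cor:opt}.

\begin{lemma}[Approximation by compactly supported laws]\label{lem:approx}
Let $I_M(f)<\infty$, let $U$ be a neighbourhood of $f$, and let $\epsilon>0$. There is a compactly supported $\rho\in\Pc$ with $f_\rho\in U$ and $H(\rho|\mu)\le I_M(f)+\epsilon$.
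\end{lemma}

\subsection{Non-convexity}

For $d=1$, the function $I_M$ is convex, and it can be finite at $f$ only if some MGF of finite relative entropy has the same closed domain as $f$ \cite[Section 5]{DW}. Both properties fail for $d=3$. The example also shows why Definition \ref{def:adm} has to let the points $\theta_j$ move.

\begin{proposition}[A non-convex rate function]\label{prop:nonconvex}
Let $Z_1,Z_2$ be independent standard normal variables. Let $\mu$ be the law of the vector that equals $(Z_1,0,Z_2)$ if $Z_2>0$ and $(0,Z_1,Z_2)$ otherwise. Put
\[
C^+=\{(p,q,0):p\le q\},\qquad C^-=\{(p,q,0):p\ge q\},\qquad f^\pm=f_{\mu,C^\pm}.
\]
Then $I_M(f^+)=I_M(f^-)=0$, but $I_M((f^++f^-)/2)=\infty$. Moreover, no $\nu\ll\mu$ has $C_{f_\nu}=C^+$.
\end{proposition}

\section{Examples}\label{sec:examples}

The table lists $\A_\mu$ for several laws. Each entry follows from Proposition \ref{prop:adm}(c) and (d). In the last row, a convex set without interior that is not contained in an axis is excluded by inclusion \eqref{eq:sandwich} below.

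\begin{center}
\begin{tabular}{|l|l|}\hline
Law $\mu$ & Admissible sets\\ \hline
compactly supported & $\R^d$ only\\ \hline
density proportional to $\exp(-e^{\lambda|x|})$, $\lambda>0$ & closed convex sets containing $\{|\theta|\le\lambda\}$\\ \hline
non-degenerate Gaussian & all closed convex sets containing $0$\\ \hline
$\frac12(\gamma\otimes\delta_0+\delta_0\otimes\gamma)$, with $\gamma=N(0,1)$ & products of two closed intervals containing $0$\\ \hline
\end{tabular}
\end{center}

For the last two laws, every one-dimensional projection has $\beta(\pm1)=0$. So $\A_\mu$ cannot be found by applying the result of \cite{DW} along lines.

We turn to condition (D). Suppose that $(X_1,\dots,X_n)$ has a positive density with respect to $\mu^{\otimes n}$, and that changing one coordinate changes this density by a factor of at most $c$. The conditional density of $X_S$ then integrates to one and varies by a factor of at most $c^{|S|}$. Hence (D) holds with $\bar\mu=\mu$ and $\phi=0$. This covers every Markov chain whose initial and transition densities with respect to $\mu$ are bounded above and away from zero, whatever the tails of $\mu$. The empirical measures of such a chain satisfy the LDP \cite[Section 6.3]{DZ}, so Theorem \ref{thm:dep} applies.

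Next consider the stationary autoregression $X_{i+1}=\alpha X_i+\xi_{i+1}$ on $\R$, with $|\alpha|<1$ and standard normal innovations. The inverse covariance matrix of $(X_1,\dots,X_n)$ is tridiagonal, with spectrum in $[a,4]$, where $a=(1-|\alpha|)^2$. This gives (D1) with $\bar\mu=N(0,1/a)$. Given $X_{S^c}$, the vector $X_S$ is Gaussian, and its inverse covariance also has spectrum in $[a,4]$. Its mean $w$ satisfies $|w|^2\le16a^{-2}\sum X_i^2$, where the sum is over the at most $2|S|$ neighbours of $S$. Its density at $y$ is therefore at least $c^{-|S|}\exp(-4|y|^2-4|w|^2)$ for a constant $c$. So (D2) holds with $\mu=N(0,1/8)$ and $\phi(x)=128a^{-2}x^2$, and the table gives $\A_\mu=\A_{\bar\mu}$. The LDP for $\{L_n\}$ is due to Donsker and Varadhan \cite{DV85}, so Theorem \ref{thm:dep} applies again.

\section{Estimating Loynes' Exponent}\label{sec:loynes}

Let $d=1$ and $\delta_\mu=\sup\{\theta:f_\mu(\theta)\le1\}$. Duffy and Meyn \cite[Conjecture 1]{Duffy11} conjectured that, in broad generality, there are non-parametric estimators of $\delta_\mu$ that satisfy an LDP whose rate function vanishes only at $\delta_\mu$. The LDP for the plug-in estimator was proved in \cite{DW}, where it was noted that its rate function can have other zeros. Lemma \ref{lem:approx} shows that no other estimator avoids this.

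\begin{corollary}[Underestimation is not exponentially unlikely]\label{cor:loynes}
Let $\{X_i\}$ be i.i.d.\ with law $\mu$, where $\delta_\mu>0$ and $\beta(1)=0$. Let $\widehat\delta_n$ be estimators that converge in probability to $\delta_\rho$ under every compactly supported law $\rho$ with negative mean. Then $n^{-1}\log P(\widehat\delta_n<y)\to0$ for every $y>0$.
\end{corollary}

The hypotheses hold for the $D/M/1$ queue, which is the main unbounded example in \cite{Duffy11}. So for that queue, no such estimator has a rate function vanishing only at $\delta_\mu$.

\section{Proofs}\label{sec:proofs}

We use the standard change of measure bound, which underlies Bahadur's theory of efficiency \cite{Bahadur71}:
\begin{align}\label{eq:com}
\text{if }\pi^{\otimes n}(B_n)\to1,\quad\text{then}\quad\liminf_{n\to\infty}\frac1n\log\mu^{\otimes n}(B_n)\ge-H(\pi|\mu).
\end{align}
It follows from the inequality $nH(\pi|\mu)\ge-\pi^{\otimes n}(B_n)\log\mu^{\otimes n}(B_n)-\log2$.

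\subsection{Section \ref{sec:mgf}}

\begin{proof}[{\bf Proposition \ref{prop:limits}. Limits of MGFs}]
By Skorokhod's theorem, there are $Y_k\to Y$ almost surely with laws $\nu_k$ and $\nu$. Let $\theta\in\D_f$, and choose $\theta_k\to\theta$ with $f_{\nu_k}(\theta_k)\to f(\theta)$. Fatou's lemma gives $f_\nu(\theta)\le f(\theta)$.

For $s\in(0,1)$, the variables $\exp(s\ip{\theta_k}{Y_k})$ are eventually bounded in $L^{1/s}$, so they are uniformly integrable. Hence $f_{\nu_k}(s\theta_k)\to f_\nu(s\theta)$. By (T1) and convexity,
\[
f(s\theta)\le f_\nu(s\theta)\le1-s+sf_\nu(\theta).
\]
Letting $s\uparrow1$ and using the lower semicontinuity of $f$ gives $f(\theta)\le f_\nu(\theta)$.
\end{proof}

\begin{proof}[{\bf Lemma \ref{lem:decouple}. A non-random feasible point}]
Put $m=d+1$, $N=N_n$ and $p=P(Y\in A)$. We shall work with arrays that contain at most $m$ independent copies of each $Y_i$. A copy $y$ of $Y_i$ imposes the constraint $\ip{\theta}{y}\le t_i$. A point is \emph{feasible} for an array if it lies in $Q$ and meets all the constraints of the array.

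A \emph{label} $\sigma$ is a choice of $d$ items from among the constraints of the array and the $2d$ facets of $Q$. There are at most $N$ labels. Let $v_\sigma$ be the solution of the corresponding $d$ linear equations, when it exists and is unique. It is a Borel function of the at most $d$ vectors that $\sigma$ involves. If the feasible polytope is non-empty, then it has a vertex, and each of its vertices is some $v_\sigma$.

Apply this first to $Y$ itself. By the union bound, there is a label $\sigma_0$ with
\begin{align}\label{eq:first}
P(Y\in A,\ v_{\sigma_0}\in F(Y))\ge p/N.
\end{align}
Call the vectors involved in $\sigma_0$ $Z_1,\dots,Z_q$, where $q\le d$. Collect all the other $Y_i$ into one block $Z_0$. Take $m$ independent copies of each of $Z_0,\dots,Z_q$.

For $-1\le l\le q$, the $l$-th array consists of the $m$ copies of each of $Z_0,\dots,Z_l$, together with the single variables $Z_{l+1},\dots,Z_q$. Let $A_l$ be the event that
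\begin{enumerate}[(i)]
\item every way of selecting one version of each of $Z_0,\dots,Z_q$ from this array gives a point of $A$, and
\item the whole array has a feasible point.
\end{enumerate}
Thus $A_{-1}=\{Y\in A\}$. We claim that
\begin{align}\label{eq:step}
P(A_l)\ge\bigl(P(A_{l-1})/N\bigr)^m\qquad\text{for }0\le l\le q.
\end{align}

First, there is a label $\sigma$ of the $(l-1)$-th array that does not involve $Z_l$ and for which the event
\[
E=A_{l-1}\cap\{v_\sigma\text{ is feasible for the $(l-1)$-th array}\}
\]
has probability at least $P(A_{l-1})/N$. For $l=0$ this is \eqref{eq:first}. For $l\ge1$, the variable $Z_l$ imposes a single linear constraint. On $A_{l-1}$, this constraint is met at some point of the polytope defined by $Q$ and all the other constraints. It is therefore met at a vertex of that polytope, and the union bound supplies $\sigma$.

Let $\zeta$ be the conditional probability of $E$ given everything in the $(l-1)$-th array except $Z_l$. Substitute each of the $m$ copies of $Z_l$ in turn for $Z_l$. With conditional probability $\zeta^m$, the event $E$ holds for all $m$ substitutions. In that case (i) holds for the $l$-th array. So does (ii), because $v_\sigma$ is the same point for each substitution. Jensen's inequality now gives \eqref{eq:step}.

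Finally, there is a label $\sigma$ of the $q$-th array such that, with probability at least $P(A_q)/N$, the event $A_q$ holds and $v_\sigma$ is feasible. Since $\sigma$ involves at most $d<m$ vectors, each $Z_l$ has a copy that $\sigma$ does not touch. These copies form a vector $Y'$ that has the law of $Y$ and is independent of $v_\sigma$. By \eqref{eq:step},
\[
P(Y'\in A,\ v_\sigma\in F(Y'))\ge\frac{P(A_q)}N\ge p^{m^{q+1}}N^{-(1+m+\dots+m^{q+1})}\ge(p/N^2)^{\kappa}.
\]
By Fubini's theorem, some fixed value of $v_\sigma$ achieves this bound.
\end{proof}

\begin{proof}[{\bf Proposition \ref{prop:upper}. Inadmissible domains have infinite rate}]
By (D1), it suffices to treat i.i.d.\ data with law $\bar\mu$. In this proof, $\Psi$ is defined with $\bar\mu$ in place of $\mu$.

\emph{Step 1.} Let $Q$ be a closed cube and $b>0$, and put $b'=e(b+1)$. Let $A$ be an event determined by $X_1,\dots,X_n$ on which $\min_QM_n\le b$. We show that, for some non-random $\theta\in Q$,
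\begin{align}\label{eq:pin}
P(A\cap\{M_n(\theta)\le b'\})\ge\bigl(e^{-b'n}P(A)/N_n^2\bigr)^\kappa.
\end{align}
Let $\mathcal T$ be the set of vectors $t$ of $n$ non-negative integers with $\sum_ie^{t_i}\le b'n$. Then
\[
|\mathcal T|\le e^{b'n}\Bigl(\sum_{j\ge0}\exp(-e^j)\Bigr)^n\le e^{b'n}.
\]
If $M_n(\theta)\le b$, then the integers $t_i=\lceil\max(\ip{\theta}{X_i},0)\rceil$ satisfy $e^{t_i}\le e(1+e^{\ip{\theta}{X_i}})$, so they form an element of $\mathcal T$. Hence there is a fixed $t\in\mathcal T$ whose polytope $F$, as in Lemma \ref{lem:decouple}, satisfies $P(A\cap\{F\neq\emptyset\})\ge e^{-b'n}P(A)$. Every $\theta\in F$ has $M_n(\theta)\le n^{-1}\sum_ie^{t_i}\le b'$. So Lemma \ref{lem:decouple} gives \eqref{eq:pin}.

\emph{Step 2.} As $C_f$ is not admissible, there are closed cubes $Q_1,\dots,Q_k$ centred at points of $C_f$, a compact set $K$ disjoint from $C_f$, and $T<\infty$ such that
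\begin{align}\label{eq:inadm}
\inf_{\eta\in K}\Psi(\eta;\bt')<T\qquad\text{for all }\bt'\in Q_1\times\dots\times Q_k.
\end{align}
The interior $Q_j^\circ$ of each cube meets $\D_f$, so there is $b$ with $\inf_{Q_j^\circ}f<b$ for all $j$. By (T2), for every $R$ the set
\[
U_R=\{g\in\X:\inf\nolimits_{Q_j^\circ}g<b\text{ for all }j,\ \inf\nolimits_Kg>R\}
\]
is an open neighbourhood of $f$.

Take $n$ so large that $N_n^2\le e^n$, and apply \eqref{eq:pin} to $Q_1,\dots,Q_k$ in succession. We obtain non-random points $\theta_j'\in Q_j$, depending on $n$ and $R$, with
\[
P(M_n\in U_R,\ M_n(\theta_j')\le b'\text{ for all }j)\ge e^{-an}P(M_n\in U_R)^{\kappa^k}.
\]
Here $a=(b'+1)(\kappa+\dots+\kappa^k)$ does not depend on $n$ or $R$. By \eqref{eq:inadm}, choose $\eta\in K$ with $\Psi(\eta;\bt')<T$. By Markov's inequality, the left-hand side is at most
\[
P\Bigl(M_n(\eta)-\sum_jM_n(\theta_j')>R-kb'\Bigr)\le e^{-n(R-kb')}e^{n\Psi(\eta;\bt')}\le e^{-n(R-kb'-T)}.
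\]
Therefore
\[
\limsup_{n\to\infty}\frac1n\log P(M_n\in U_R)\le-\frac{R-kb'-T-a}{\kappa^k},
\]
and $R$ is arbitrary.
\end{proof}

\begin{proof}[{\bf Lemma \ref{lem:plant}. A law for the outliers}]
Choose $r_0$ with $\mu(|x|\le r_0)\ge1/2$, and let $\pi_0$ be $\mu$ conditioned on this ball. Put
\[
H_0=1+\log2+\sum_je^{(|\theta_j|+1)r_0}.
\]
If $K$ is empty, take $\pi=\pi_0$ and $\bt'=\bt$. Otherwise, cover $K$ by closed balls $D_1,\dots,D_q$ disjoint from $C$. Choose $s\in(0,1)$ so close to $1$ that $K'=\bigcup_lsD_l$ is also disjoint from $C$. Choose $T\ge1$ with $T^{1/s-1}\ge qR$.

By admissibility, there is $\bt'$ with $|\theta_j'-\theta_j|\le\delta$ and $\Psi(\cdot;\bt')>T$ on $K'$. For $r\ge r_0$, define $\Psi_r(\eta)$ as $\Psi(\eta;\bt')$, but with the integral restricted to $|x|\le r$. These smooth functions increase to $\Psi(\cdot;\bt')$. By compactness we may fix $r$ with $\Psi_r>T$ on $K'$.

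Let $\eta_l$ minimize $\Psi_r$ over $sD_l$, and define a probability measure $\pi_l$ by
\[
\frac{d\pi_l}{d\mu}(x)=\exp\Bigl(e^{\ip{\eta_l}{x}}-\sum_je^{\ip{\theta_j'}{x}}-\Psi_r(\eta_l)\Bigr)1_{\{|x|\le r\}}.
\]
Write $\mathcal E(\pi)=H(\pi|\mu)+\sum_jf_\pi(\theta_j')$, which is a non-negative convex functional of $\pi$. Put $w_l=f_{\pi_l}(\eta_l)$. Integrating $\log(d\pi_l/d\mu)$ against $\pi_l$ gives $w_l=\Psi_r(\eta_l)+\mathcal E(\pi_l)$. Hence $w_l>T$ and $\mathcal E(\pi_l)\le w_l$.

Next,
\[
\nabla\Psi_r(\eta_l)=\int xe^{\ip{\eta_l}{x}}d\pi_l=\nabla f_{\pi_l}(\eta_l).
\]
The first-order condition for a minimum of $\Psi_r$ over the convex set $sD_l$ is therefore also satisfied by $f_{\pi_l}$ at $\eta_l$. As $f_{\pi_l}$ is convex, $f_{\pi_l}\ge w_l$ on $sD_l$. By Jensen's inequality, for $\eta\in D_l$,
\[
f_{\pi_l}(\eta)\ge f_{\pi_l}(s\eta)^{1/s}\ge w_l^{1/s}.
\]
Now set
\[
\pi=\sum_{l=1}^q\frac{\pi_l}{qw_l}+\Bigl(1-\sum_{l=1}^q\frac1{qw_l}\Bigr)\pi_0.
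\]
Then $\mathcal E(\pi)\le1+\mathcal E(\pi_0)\le H_0$, and on each $D_l$ we have $f_\pi\ge w_l^{1/s-1}/q\ge R$.
\end{proof}

\begin{proof}[{\bf Lemma \ref{lem:Bm}. A criterion for closeness}]
Suppose not. By (T3), there are $\rho_m\in\B_m$, along a subsequence, such that $(\rho_m,f_{\rho_m})\notin W$ and $f_{\rho_m}\to g\in\X$. As $\rho_m\to\nu$, Proposition \ref{prop:limits} gives $g=f_{\nu,C_g}$.

By (T1) and \eqref{eq:Bm}, every $g(\theta_j)$ is finite, so $C_g\supset C_f$. If $\eta\notin C_f$ and $\eta_m\to\eta$, then $\eta_m\in K_m$ eventually, so (T1) gives $g(\eta)=\infty$. Thus $C_g=C_f$ and $g=f$. This contradicts $(\rho_m,f_{\rho_m})\notin W$.
\end{proof}

\begin{proof}[{\bf Proposition \ref{prop:lower}. Lower bound}]
We may assume that $I_L(\nu)<\infty$. By (D1) and Sanov's theorem, $H(\nu|\bar\mu)\le I_L(\nu)+\log c$. Hence
\[
\lambda\int\phi\,d\nu\le H(\nu|\bar\mu)+\log\int e^{\lambda\phi}d\bar\mu<\infty.
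\]
By Lemma \ref{lem:Bm}, it suffices to prove that, for each $m$,
\begin{align}\label{eq:goal}
\liminf_{n\to\infty}\frac1n\log P(L_n\in\B_m)\ge-I_L(\nu)-\frac2m.
\end{align}

\emph{Choice of constants.} Let $H_0$ be given by Lemma \ref{lem:plant} for $C_f$ and $(\theta_1,\dots,\theta_m)$. Let $h(\gamma)=-\gamma\log\gamma-(1-\gamma)\log(1-\gamma)$. Choose, in this order:
\begin{itemize}
\item $\ell\ge0$ with $\int(\phi-\ell)^+d\nu<1/m$;
\item $\gamma\in(0,1)$ with $h(\gamma)+\gamma(\log c+\ell+H_0+1)<1/m$;
\item $r$ with $\nu(|x|\ge r)<\gamma$;
\item $\delta\in(0,1/m]$ with $e^{\delta r}\le2$;
\item $\bt'$ and $\pi$ from Lemma \ref{lem:plant}, with this $\delta$, with $K=K_m$ and with $R=m/\gamma+1$.
\end{itemize}

\emph{The bulk.} Let $G$ be the set of $\rho\in\Pc$ with $d_P(\rho,\nu)<1/m$, $\rho(|x|\ge r)<\gamma$,
\[
\int_{|x|\le r}(\phi-\ell)^+d\rho<\frac1m,\quad\text{and}\quad
\int_{|x|\le r}e^{\ip{\theta_j}{x}}d\rho<f(\theta_j)+1\ \text{ for }j\le m.
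\]
The integrands are bounded and upper semicontinuous, so $G$ is an open neighbourhood of $\nu$.

Put $n'=\lceil\gamma n\rceil$. For $S\subset\{1,\dots,n\}$ with $|S|=n'$, let $L_n^S$ be the empirical measure obtained by replacing $X_i$ with $0$ for each $i\in S$. Let $A_S$ be the event that $|X_i|\le r$ for all $i\notin S$, that $d_P(L_n^S,\nu)\le1/m+n'/n$, and that
\[
\frac1n\sum_{i\notin S}(\phi(X_i)-\ell)^+\le\frac1m,\qquad
\frac1n\sum_{i\notin S}e^{\ip{\theta_j}{X_i}}\le f(\theta_j)+1\ \text{ for }j\le m.
\]
This event depends only on $X_{S^c}$. If $L_n\in G$, then $A_S$ holds for any $S$ of size $n'$ that contains all $i$ with $|X_i|\ge r$, and such an $S$ exists. So we can fix a non-random $S$ with
\[
P(A_S)\ge\binom{n}{n'}^{-1}P(L_n\in G)\ge e^{-n(I_L(\nu)+h(\gamma)+o(1))}.
\]
On $A_S$ we have $\Phi_S\le n'\ell+n/m$.

\emph{The outliers.} Let $B$ be the set of $y\in(\R^d)^S$ whose empirical MGF is at most $H_0+1$ at each $\theta_j'$ and at least $m/\gamma$ on $K_m$. As $\pi$ has compact support, the law of large numbers for its MGF holds uniformly on compact sets. Therefore $\pi^{\otimes S}(B)\to1$, and \eqref{eq:com} gives $\mu^{\otimes S}(B)\ge e^{-n'(H_0+o(1))}$. By (D2),
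\[
P(A_S,\ X_S\in B)\ge c^{-n'}e^{-n'\ell-n/m}\mu^{\otimes S}(B)P(A_S)\ge e^{-n(I_L(\nu)+2/m+o(1))}.
\]

Since $\gamma(H_0+1)<1/m$, on this event and for large $n$ we have $d_P(L_n,\nu)\le1/m+2n'/n\le3/m$ and
\[
M_n(\theta_j')\le e^{\delta r}(f(\theta_j)+1)+\frac{n'}n(H_0+1)\le2f(\theta_j)+3.
\]
Also $M_n\ge(n'/n)(m/\gamma)\ge m$ on $K_m$. Thus $L_n\in\B_m$, which proves \eqref{eq:goal}.
\end{proof}

\subsection{Section \ref{sec:char} and the main theorems}

\begin{proof}[{\bf Proposition \ref{prop:adm}. Structure of $\A_\mu$}]
(a) Given a list in $C_{f_\nu}$, choose $\theta_j'\in\D_{f_\nu}$ within $\delta$ of $\theta_j$. For $\eta\notin C_{f_\nu}$, the entropy inequality $\log\int e^gd\mu\ge\int g\,d\nu-H(\nu|\mu)$ gives
\[
\Psi(\eta;\bt')\ge f_\nu(\eta)-\sum_jf_\nu(\theta_j')-H(\nu|\mu)=\infty.
\]

(b) Let $C_n\to C$ with $C_n\in\A_\mu$, and let $\bt$, $K$ and $\delta$ be as in Definition \ref{def:adm} for $C$. For large $n$, the set $C_n$ misses $K$ and has a point within $\delta/2$ of each $\theta_j$. Apply the definition to $C_n$, these points and $\delta/2$.

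(c) Let $C$ be an intersection of permitted half-spaces, let $\bt$ be a list in $C$, and let $\eta\notin C$. There are a unit vector $u$ and $a\ge\beta(u)$ with $\ip{\theta_j}{u}\le a<\ip{\eta}{u}$ for all $j$. Choose $a<b_0<b<b_1<\ip{\eta}{u}$. On a narrow cone $\Gamma(u,\epsilon)$,
\[
e^{\ip{\eta}{x}}-\sum_je^{\ip{\theta_j}{x}}\ge e^{b_1|x|}-ke^{b_0|x|}\ge e^{b|x|}-\text{constant}.
\]
As $b>\beta(u)$, we get $\Psi(\eta;\bt)=\infty$. So $C$ is admissible.

Conversely, let $C$ be admissible, with support function $h_C\ge0$. The intersection of all permitted half-spaces that contain $C$ is
\[
\widetilde C=\{\eta:\ip{\eta}{u}\le\max(h_C(u),\beta(u))\text{ for all unit vectors }u\}.
\]
We claim that
\begin{align}\label{eq:sandwich}
\widetilde C^\circ\subset C\subset\widetilde C.
\end{align}
Let $\eta\in\widetilde C^\circ$, so that all the inequalities defining $\widetilde C$ are strict. For each $u$, one of two cases occurs.
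\begin{itemize}
\item Some $\theta_u\in C$ has $\ip{\theta_u}{u}>\ip{\eta}{u}$. Then there is $\epsilon_u>0$ such that $\ip{\theta'}{x}\ge\ip{\eta}{x}$ whenever $x\in\Gamma(u,\epsilon_u)$ and $|\theta'-\theta_u|\le\epsilon_u$.
\item $0\le\ip{\eta}{u}<\beta(u)$. Then $\exp(e^{\ip{\eta}{x}})$ is $\mu$-integrable over some cone $\Gamma(u,\epsilon_u)$.
\end{itemize}
Finitely many of these cones cover $\R^d\setminus\{0\}$. Let $\bt$ list the points $\theta_u$ that belong to the selected cones of the first kind. For $\bt'$ near $\bt$, the integrand in $\Psi(\eta;\bt')$ is at most $1$ on those cones. On the other cones and at the origin, it is bounded by an integrable function that does not depend on $\bt'$. So $\Psi(\eta;\bt')$ is bounded for $\bt'$ near $\bt$, and admissibility with $K=\{\eta\}$ forces $\eta\in C$.

This proves \eqref{eq:sandwich}. It follows that $C=\widetilde C$ whenever $\widetilde C$ has non-empty interior. If $d=1$ and $\widetilde C$ has empty interior, then $C=\widetilde C=\{0\}$.

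(d) The set $D_0=\{\eta:\int\exp(e^{\ip{\eta}{x}})d\mu<\infty\}$ is convex and contains $0$. Taking the empty list and $K=\{\eta\}$ shows that every admissible set contains $D_0$, and hence contains $C_0$.

Given a list in $C_0$, choose $\theta_j'\in D_0$ within $\delta$ of $\theta_j$. Suppose that $\Psi(\eta;\bt')<\infty$. H\"older's inequality with $k+1$ factors gives $\int\exp(e^{\ip{\eta}{x}}/(k+1))d\mu<\infty$. Then $s\eta\in D_0$ for all $s\in(0,1)$, so $\eta\in C_0$. Thus $\Psi(\cdot;\bt')=\infty$ outside $C_0$, and $C_0$ is admissible.
\end{proof}

\begin{proof}[{\bf Theorems \ref{thm:dep} and \ref{thm:iid}. The LDPs}]
Fix $(\nu,f)\in\Pc\times\X$, and take infima over open sets $W\ni(\nu,f)$. The LDP for $\{L_n\}$ gives $\inf\mover(W)\le-I_L(\nu)$. If $\nu$ does not represent $f$, then by Proposition \ref{prop:limits} some $W$ contains no pair $(\rho,f_\rho)$, so $\inf\mover(W)=-\infty$. If $C_f\notin\A_\mu=\A_{\bar\mu}$, the same conclusion follows from Proposition \ref{prop:upper}. Together with Proposition \ref{prop:lower}, this yields
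\[
\inf\munder(W)=\inf\mover(W)=-I_{L,M}(\nu,f).
\]
So the weak LDP holds \cite[Theorem 4.1.11]{DZ}. The sequence $\{L_n\}$ is exponentially tight by (D1) and \cite[Lemma 6.2.6]{DZ}, and $\X$ is compact. Hence the full LDP holds, with compact level sets \cite[Lemma 1.2.18]{DZ}.

By contraction, $\{M_n\}$ satisfies the LDP in $\X$. It takes its values in $\X_M$, and its rate function is infinite outside $\X_M$, so the LDP holds in that subspace. The homeomorphisms $\l$ and $\lf$ carry it to $\{\Lambda_n\}$ and $\{I_n\}$. This proves Theorem \ref{thm:dep}.

In the i.i.d.\ case, $I_L=H(\cdot|\mu)$ by Sanov's theorem. Write $V=V_f$. The measures that represent $f$ are those with $\nu^V=\nu_f$, and each satisfies $H(\nu|\mu)\ge H(\nu_f|\mu^V)$. When the right-hand side is finite, equality holds if $d\nu/d\mu$ is $d\nu_f/d\mu^V$ composed with the projection onto $V$. This gives the formula for $I_M$ in Theorem \ref{thm:iid}. Statements (a) and (b) there follow from Proposition \ref{prop:adm}(a) and (c).
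\end{proof}

\begin{proof}[{\bf Lemma \ref{lem:approx}. Approximation by compactly supported laws}]
Let $\nu$ represent $f$, with $H(\nu|\mu)=I_M(f)$, and fix $m$. Take $H_0$ from Lemma \ref{lem:plant} for $C_f$ and $(\theta_1,\dots,\theta_m)$, and take $\gamma>0$ with $\gamma(H_0+1)<1/m$.

Let $\nu_r$ be $\nu$ conditioned on $|x|\le r$. By dominated convergence, we can choose $r$ so large that
\[
d_P(\nu_r,\nu)\le\frac1m,\qquad H(\nu_r|\mu)\le H(\nu|\mu)+\frac1m,\qquad f_{\nu_r}(\theta_j)\le f(\theta_j)+1\ \text{ for }j\le m.
\]
Apply Lemma \ref{lem:plant} with $K=K_m$, $R=m/\gamma$, and $\delta\le1/m$ such that $e^{\delta r}\le2$. Then $\rho=(1-\gamma)\nu_r+\gamma\pi$ has compact support and satisfies \eqref{eq:Bm}. By convexity, $H(\rho|\mu)\le I_M(f)+2/m$. Take $m$ large and use Lemma \ref{lem:Bm}.
\end{proof}

\begin{proof}[{\bf Proposition \ref{prop:nonconvex}. A non-convex rate function}]
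The measure $\mu$ is carried by the half-planes $\Pi_+=\{x_2=0,\ x_3\ge0\}$ and $\Pi_-=\{x_1=0,\ x_3\le0\}$, and it has a Gaussian density on each. So $\beta(u)=0$ for every unit vector $u\in\Pi_+\cup\Pi_-$. For $\epsilon\neq0$, the set
\[
\{(p,q,z):-\epsilon q\le z\le-\epsilon p\}
\]
is the intersection of two permitted half-spaces, with normals $(\epsilon,0,1)$ and $(0,-\epsilon,-1)$. It converges to $C^+$ as $\epsilon\downarrow0$, and to $C^-$ as $\epsilon\uparrow0$. By Proposition \ref{prop:adm}(b) and (c), both limits are admissible. As $f_\mu$ is finite everywhere, $I_M(f^\pm)=0$.

Let $\rho$ be any probability measure on $\Pi_+\cup\Pi_-$. Splitting the integral gives
\[
f_\rho(p,q,z)=a(p,z)+b(q,z),
\]
where $a,b\ge0$, the function $a$ is non-decreasing in $z$, the function $b$ is non-increasing in $z$, and $a(0,0)+b(0,0)=1$. Considering $z\ge0$ and $z\le0$ separately, we obtain
\[
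\min\{f_\rho(p,0,0),\,f_\rho(0,q,0)\}\le f_\rho(p,q,z)+1.
\]
By (T1), any limit of such MGFs that is finite at $(1,1,0)$ is also finite at $(1,0,0)$ or at $(0,1,0)$. The domain of $(f^++f^-)/2$ is the line $\{(t,t,0):t\in\R\}$, so this function is not such a limit. It therefore has a neighbourhood that $M_n$ almost surely never visits, and its rate is infinite.

Finally, the same decomposition shows that, for $\nu\ll\mu$, the set $\D_{f_\nu}$ meets the plane $z=0$ in a product of two intervals. Hence its closure is not $C^+$.
\end{proof}

\begin{proof}[{\bf Corollary \ref{cor:opt}. Optimality}]
1. Let $f\in U$ have finite rate, and take $\rho$ from Lemma \ref{lem:approx}. Under $\rho^{\otimes n}$, the probability of $\{\widehat M_n\in U\}$ tends to one. Apply \eqref{eq:com} and let $\epsilon\to0$.

2. The zeros of $I_M$ are the functions $f=f_{\mu,C_f}$ with $C_f\in\A_\mu$. Each has $C_f\supset C_0$, by Proposition \ref{prop:adm}(d). If $\D_{f_\mu}\subset C_0$, the only zero is therefore $f_\mu$. Since the level sets are compact, $I_M$ is then bounded away from zero outside any neighbourhood of $f_\mu$, and the upper bound gives exponential decay.

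Otherwise, consider $f=f_{\mu,C_0}$. As $D_0\subset\D_{f_\mu}$, we have $C_f=C_0$. So $f$ is a zero of $I_M$, and $f\neq f_\mu$. Take disjoint open sets $U\ni f_\mu$ and $U'\ni f$, and apply part 1 to $U'$.
\end{proof}

\begin{proof}[{\bf Theorem \ref{thm:fail}. Failure of the LDP}]
1. Let $\{\xi_i\}$ be i.i.d., with $P(\xi_1=0)=1/2$ and with $P(\xi_1=10^k)$ proportional to $\exp(-100^k)$ for $k\ge1$. Define
\[
X_i=\begin{cases}\xi_i&\text{if }\xi_{i+1}=0,\\-\xi_{i+1}&\text{otherwise.}\end{cases}
\]
This sequence is stationary, $1$-dependent and sub-Gaussian. If $i\ge2$ and $X_i>0$, then $X_{i-1}=-X_i$. Consequently
\begin{align}\label{eq:pair}
M_n(2)\le e^{2X_1}/n+1+M_n(-2).
\end{align}

Let $f\in\X_M$ equal $1$ on $(-\infty,1]$ and $+\infty$ elsewhere. For $n=\lceil\exp(10^k)\rceil$, the event $\{\xi_1=10^k,\ \xi_2=\dots=\xi_{n+1}=0\}$ has probability $2^{-n-o(n)}$. On it,
\[
M_n(\theta)=\frac{n-1+\exp(10^k\theta)}n,
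\]
and these functions converge to $f$ as $k\to\infty$. If the LDP held, its upper bound on closed balls about $f$ would show that the rate at $f$ is at most $\log2$. Its lower bound would then give $P(M_n\in U)>0$ for all large $n$, where
\[
U=\{g:\inf\nolimits_{(-3,-2)}g<2,\ \inf\nolimits_{(1/2,1)}g<2,\ g(2)>4\}\ni f.
\]

Suppose that $M_n\in U$. By convexity and $M_n(0)=1$, we have $M_n(-2)<2$ and $M_n(1/2)<2$. With \eqref{eq:pair}, this forces
\[
\tfrac12\log n<X_1<2\log(2n).
\]
For $n=\lceil\exp(3\cdot10^k)\rceil$, this interval contains no power of ten, so $P(M_n\in U)=0$. This is a contradiction. The LDP fails for $\{\Lambda_n\}$ and $\{I_n\}$ too, since $\l$ and $\lf$ are homeomorphisms.

2. Let $\{e_k\}$ be an orthonormal basis of eigenvectors of the covariance operator, with eigenvalues $\sigma_k^2>0$. The MGF is $M(\theta)=\exp(\frac12\sum_k\sigma_k^2\ip{\theta}{e_k}^2)$, which is Lipschitz on bounded sets. Let $g_k$ equal $M$ on $\{\ip{\theta}{e_k}\le1\}$ and $+\infty$ elsewhere.

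A closed ball of $\ell^2$ is weakly compact and metrizable, and $Ee^{r\|X_1\|}<\infty$ for all $r$. The strong law in the separable Banach space of weakly continuous functions on the ball shows that, almost surely, $n^{-1}\sum_{i=2}^ne^{\ip{\theta}{X_i}}\to M(\theta)$ uniformly on bounded sets.

Fix $k$. The coordinates of $X_1$ are independent, so the event $\|X_1-(\log n)e_k\|\le R$ has probability at least $\exp(-O(\log^2n))$ for a suitable constant $R$. This event is independent of $X_2,X_3,\dots$. On it,
\[
e^{-R\|\theta\|}n^{\ip{\theta}{e_k}-1}\le n^{-1}e^{\ip{\theta}{X_1}}\le e^{R\|\theta\|}n^{\ip{\theta}{e_k}-1}.
\]
Conditionally on this event, the following therefore hold in probability, uniformly on bounded sets, for each $\epsilon>0$:
\begin{itemize}
\item $M_n\ge M-o(1)$ everywhere;
\item $M_n\to M$ on $\{\ip{\theta}{e_k}\le1-\epsilon\}$;
\item $M_n\to\infty$ on $\{\ip{\theta}{e_k}\ge1+\epsilon\}$.
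\end{itemize}
So each bounded part of $\epi M_n$ is eventually close to $\epi g_k$, and conversely. This is convergence in $\taw$ \cite[Theorem 3.1.7]{Beer93}. Hence $P(M_n\in U)=e^{-o(n)}$ for every neighbourhood $U$ of $g_k$, and any rate function must vanish at every $g_k$.

The points $(2e_k,M(2e_k))$ form a bounded set. The $k$-th of them lies in $\epi g_l$ for all $l\neq k$, but is at distance at least $1$ from $\epi g_k$. So $\{g_k\}$ has no convergent subsequence, and the zero set of the rate function cannot be compact.
\end{proof}

\subsection{Section \ref{sec:loynes}}

\begin{proof}[{\bf Corollary \ref{cor:loynes}. Underestimation is not exponentially unlikely}]
We may assume that $y<\delta_\mu$. Let $f=f_{\mu,(-\infty,y/2]}$. The interval $C_{f_\mu}$ is admissible and $\beta(1)=0$, so $C_f=C_{f_\mu}\cap(-\infty,y/2]$ is admissible by Proposition \ref{prop:adm}(c). Thus $I_M(f)=0$.

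Since $\beta(1)=0$, the law $\mu$ is not a point mass, so $f_\mu$ is strictly convex on $[0,y]$. Therefore $f(y/2)<1$, and $f$ lies in the open set
\[
U=\{g:\inf\nolimits_{(0,y)}g<1,\ g(y)>1\}.
\]
Lemma \ref{lem:approx} gives compactly supported laws $\rho$ with $f_\rho\in U$ and $H(\rho|\mu)$ arbitrarily small. Each such $\rho$ has negative mean and $\delta_\rho<y$. So $\rho^{\otimes n}(\widehat\delta_n<y)\to1$, and \eqref{eq:com} completes the proof.
\end{proof}

\end{document}
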